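\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Cal}{\operatorname{Cal}}
\newcommand{\Ball}{\operatorname{Ball}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ap}{\mathbin{\Box}}

\title{Arens regularity without super-reflexivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Daws proved in 2004 that the algebra $\B(E)$ of operators on a super-reflexive Banach space $E$ is Arens regular, and conjectured the converse. We disprove this conjecture. There is a space $E$ containing $\ell_\infty^n$ uniformly for which $\B(E)$ and all of its even duals are Arens regular. The proof reduces the question to the Calkin algebra, and applies this reduction to a space of Argyros and Motakis. We also verify the conjecture for two classes of spaces, and construct a Banach algebra whose ultrapowers are all Arens regular but which does not embed in $\B(E)$ for any $E$ of nontrivial type.
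\end{abstract}

\maketitle

\section{Introduction}

\subsection{Summary}
This paper concerns the problem of deciding for which Banach spaces $E$ the algebra $\B(E)$ is Arens regular. By theorems of Young and Daws, this property lies between reflexivity and super-reflexivity of $E$, and it is known to be strictly stronger than the former. We show that it is strictly weaker than the latter. We begin with the relevant background, and then state our results in Subsections \ref{sec:main}--\ref{sec:further}.

\subsection{Arens regularity}
Let $A$ be a Banach algebra. Arens \cite{Arens} defined two products on $A^{**}$ extending the product of $A$. If $(a_\alpha)$ and $(b_\beta)$ are bounded nets in $A$ converging weak$^*$ to $M$ and $M'$, then the first product is the iterated weak$^*$ limit
\begin{equation}\label{eq:arens}
M\ap M'=\lim_\alpha\lim_\beta a_\alpha b_\beta.
\end{equation}
The second is obtained by taking the limits in the other order. The algebra is \emph{Arens regular} if the two products agree. We will test for this using the double limit condition of Grothendieck \cite{Groth}, which corresponds to stability in model theory (see \cite{BY}).

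\begin{definition}
A bounded scalar-valued function $f$ on a product $P\times Q$ is \emph{stable} if, for all sequences $(a_i)$ in $P$ and $(b_j)$ in $Q$,
\[
\lim_i\lim_j f(a_i,b_j)=\lim_j\lim_i f(a_i,b_j)
\]
whenever both sides exist.
\end{definition}

Given $\mu\in A^*$, let $f_\mu$ be the function $(a,b)\mapsto\mu(ab)$ on $\Ball(A)\times\Ball(A)$.

\begin{theorem}[Pym \cite{Pym}; see also {\cite[Section 2.6]{Dales}}]\label{thm:pym}
A Banach algebra $A$ is Arens regular if and only if $f_\mu$ is stable for every $\mu\in A^*$.
\end{theorem}

\subsection{Algebras of operators}
Every $C^*$-algebra is Arens regular, and in particular $\B(E)$ is Arens regular when $E$ is a Hilbert space. For general Banach spaces, there is one basic necessary condition and one basic sufficient condition.

\begin{theorem}[Young \cite{Young}]\label{thm:young}
If $\B(E)$ is Arens regular, then $E$ is reflexive.
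\end{theorem}

Recall that $E$ is \emph{super-reflexive} if all of its ultrapowers are reflexive.

\begin{theorem}[Daws {\cite[Theorem 1]{Daws04}}]\label{thm:daws}
If $E$ is super-reflexive, then $\B(E)$ is Arens regular.
\end{theorem}

The converse of Theorem \ref{thm:young} is false (see \cite[Corollary 2]{Daws04}). The converse of Theorem \ref{thm:daws} was raised in \cite{Daws04}. It was studied further by Faal and Ebrahimi Vishki \cite{FV}, who record it as an open problem under the name of Daws's conjecture.

\begin{conjecture}[Daws]\label{conj}
If $\B(E)$ is Arens regular, then $E$ is super-reflexive.
\end{conjecture}

\subsection{A counterexample}\label{sec:main}
Our main result is that Conjecture \ref{conj} fails. Given a Banach algebra $A$, set $A^{(0)}=A$ and let $A^{(2n+2)}$ be the bidual of $A^{(2n)}$ with the product $\ap$.

\begin{theorem}\label{thm:main}
Over either the real or the complex scalars, there is a reflexive Banach space $E$ with a Schauder basis satisfying the following properties.
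\begin{enumerate}[$(a)$]
\item $E$ contains the spaces $\ell_\infty^n$ uniformly. In particular, $E$ is not super-reflexive.
\item $\B(E)$ is Arens regular. Moreover, $\B(E)^{(2n)}$ is Arens regular for every $n\geq 1$.
\end{enumerate}
\end{theorem}

Thus Arens regularity of $\B(E)$ does not even force $E$ to have finite cotype. The reason for including the higher duals is that they too are Arens regular when $E$ is super-reflexive (see \cite[Section 3]{Daws09}), so they would otherwise offer a natural way to repair the conjecture.

The space in Theorem \ref{thm:main} is not new. In the real case, it is one of the hereditarily indecomposable spaces built by Argyros and Motakis \cite{AM16}, continuing their work \cite{AM14} on invariant subspaces. Specifically, we use the space that \cite{AM16} associates to a well-founded tree. The next statement collects everything we need from that paper.

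\begin{theorem}[Argyros \& Motakis \cite{AM16}]\label{thm:AM}
There is an infinite-dimensional reflexive real Banach space $X$ with a Schauder basis satisfying the following properties.
\begin{enumerate}[$(i)$]
\item Every operator on $X$ is a scalar multiple of the identity plus a strictly singular operator.
\item The composition of any two strictly singular operators on $X$ is compact.
\item $X$ has a spreading model equivalent to the unit vector basis of $c_0$.
\end{enumerate}
\end{theorem}

\subsection{Main results in terms of the Calkin algebra}
Let $\K(E)$ be the ideal of compact operators on $E$, and let $\Cal(E)=\B(E)/\K(E)$. The link between Theorems \ref{thm:main} and \ref{thm:AM} is the following characterization, which is proved in Section \ref{sec:calkin}.

\begin{theorem}\label{thm:calkin}
Let $E$ be a Banach space.
\begin{enumerate}[$(a)$]
\item $\B(E)$ is Arens regular if and only if $E$ is reflexive and $\Cal(E)$ is Arens regular.
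\item If $E$ is reflexive and has the approximation property, then $\B(E)^{**}$ and $\B(E)\oplus\Cal(E)^{**}$ are isomorphic as Banach algebras.
\end{enumerate}
\end{theorem}

\begin{remark}
Young \cite{Young} showed that $\K(E)$ is Arens regular when $E$ is reflexive. This does not formally imply part $(a)$, since Filali and Galindo \cite{FG} have shown that Arens regularity is not a three-space property. What we use in addition is that every functional on $\K(E)$ has a nuclear extension to $\B(E)$. The resulting decomposition of $\B(E)^*$ is a classical device (compare \cite{Johnson}), and the passage from nuclear functionals to $\ell_2(E)$ also underlies the proof of Theorem \ref{thm:daws}.
\end{remark}

\subsection{Complementary results}\label{sec:further}
The counterexample has very few operators. Our next result confirms Conjecture \ref{conj} for two classes of spaces that have many. We call a normalized $1$-unconditional basis $(e_i)$ \emph{block regular} if there is a constant $C$ such that, for all finite intervals $I_1<I_2<\ldots$ and all unit vectors $x_n$ supported in $I_n$, the sequences $(x_n)$ and $(e_{\min I_n})$ are $C$-equivalent.

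\begin{theorem}\label{thm:positive}
Suppose $E$ is isomorphic to $\ell_p(E)$ for some $1\leq p<\infty$, or that $E$ has a block regular basis. Then $\B(E)$ is Arens regular if and only if $E$ is super-reflexive.
\end{theorem}

For example, the basis of Tsirelson's space $T$ is block regular by \cite{CJT}, and so $\B(T)$ is not Arens regular.

Finally, a Banach algebra is \emph{super Arens regular} if all of its ultrapowers are Arens regular. Daws \cite[Proposition 3.1]{Daws09} showed that if $E$ is super-reflexive, then any Banach algebra isomorphic to a closed subalgebra of $\B(E)$ has this property. Super-reflexive spaces have Rademacher type $p$ for some $p>1$ (see \cite{Pisier}), so the following result shows that the converse of this statement is also false.

\begin{theorem}\label{thm:super}
There is a commutative semisimple Banach algebra $A$, which is separable and reflexive as a Banach space, satisfying the following properties.
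\begin{enumerate}[$(a)$]
\item $A$ is super Arens regular.
\item If $E$ has type $p>1$, then $A$ is not isomorphic to a closed subalgebra of $\B(E)$.
\end{enumerate}
\end{theorem}

\subsection{Notation and conventions}
Scalars may be real or complex unless we specify otherwise. Operators are bounded and linear.
\begin{enumerate}[$(1)$]
\item $\Ball(E)$ denotes the closed unit ball of $E$.
\item Given $x^*\in E^*$ and $y\in E$, let $\theta_{y,x^*}$ be the operator $x\mapsto x^*(x)y$.
\item Direct sums of Banach algebras carry the coordinatewise product, and biduals carry the product $\ap$. By (\ref{eq:arens}), the second adjoint of a bounded homomorphism is a homomorphism, and $(A\oplus B)^{**}\cong A^{**}\oplus B^{**}$.
\item Suppose $Z$ has a normalized $1$-unconditional basis $(z_n)$. Then $(\bigoplus E_n)_Z$ is the space of sequences $(x_n)$, with $x_n\in E_n$, such that $\sum\|x_n\|z_n$ converges. The norm of $(x_n)$ is the norm of this sum.
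\end{enumerate}

\subsection{Outline}
Section \ref{sec:stable} contains the facts about stable functions used throughout. In Section \ref{sec:calkin} we prove Theorem \ref{thm:calkin}, and in Section \ref{sec:example} we deduce Theorem \ref{thm:main}. Theorems \ref{thm:positive} and \ref{thm:super} are proved in Sections \ref{sec:sums} and \ref{sec:ultra}.

\section{Stable functions and ladders}\label{sec:stable}

We start with some standard consequences of the definition of stability, including proofs for completeness. Suppose we are given countably many bounded functions on $P\times Q$, together with sequences $(a_i)$ in $P$ and $(b_j)$ in $Q$. By a diagonal argument, we can pass to subsequences along which both iterated limits of each function exist. This does not change any iterated limit that existed beforehand.

\begin{lemma}\label{lem:stable}$~$
\begin{enumerate}[$(a)$]
\item The stable functions on $P\times Q$ form a uniformly closed linear space.
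\item If $Z$ is reflexive and $u\colon P\to Z^*$ and $v\colon Q\to Z$ have bounded range, then $(a,b)\mapsto\langle u(a),v(b)\rangle$ is stable.
\item Suppose $f$ is bounded and there are sequences $(a_i)$ and $(b_j)$ with $\re f(a_i,b_j)\geq\frac12$ for $i\leq j$ and $\re f(a_i,b_j)\leq\frac14$ for $i>j$. Then $f$ is not stable.
\end{enumerate}
\end{lemma}
\begin{proof}
For $(a)$, pass to subsequences as above. The difference of the two iterated limits of $f$ is then linear in $f$ and has modulus at most $2\sup|f|$.

For $(b)$, pass to subsequences such that $u(a_i)\to u_0$ and $v(b_j)\to v_0$ weakly. Both iterated limits are then equal to $\langle u_0,v_0\rangle$.

For $(c)$, pass to subsequences along which both iterated limits exist. One has real part at least $\frac12$, and the other has real part at most $\frac14$.
\end{proof}

In particular, a finite sum of functions of the form $(a,b)\mapsto u(a)v(b)$, with $u$ and $v$ bounded, is stable.

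\begin{lemma}\label{lem:perm}
Arens regularity is preserved by isomorphisms, by finite direct sums, and by quotients by closed ideals.
\end{lemma}
\begin{proof}
We use Theorem \ref{thm:pym}. If $\mu=(\mu_1,\mu_2)\in(A_1\oplus A_2)^*$, then $f_\mu(a,b)=\mu_1(a_1b_1)+\mu_2(a_2b_2)$, so Lemma \ref{lem:stable}$(a)$ handles direct sums. Next, suppose $q\colon A\to B$ is a bounded surjective homomorphism and $\mu\in B^*$. By the open mapping theorem, bounded sequences in $B$ lift to bounded sequences in $A$. After rescaling, any witness to the instability of $f_\mu$ therefore gives one for $f_{\mu\circ q}$.
\end{proof}

In Section \ref{sec:sums}, we will also need a finite version of the configuration in Lemma \ref{lem:stable}$(c)$.

\begin{definition}
A \emph{$k$-ladder} in a Banach space $E$ consists of $x_1,\ldots,x_k\in\Ball(E)$ and $x_1^*,\ldots,x_k^*\in\Ball(E^*)$ such that $\re x_i^*(x_j)\geq\frac12$ for $i\leq j$ and $\re x_i^*(x_j)\leq\frac14$ for $i>j$.
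\end{definition}

\begin{theorem}[James \cite{James}]\label{thm:james}
If $E$ is not super-reflexive, then for every $k\geq1$ there are $x_1,\ldots,x_k\in\Ball(E)$ and $x_1^*,\ldots,x_k^*\in\Ball(E^*)$ such that $\re x_i^*(x_j)$ equals $\frac34$ for $i\leq j$ and equals $0$ for $i>j$.
\end{theorem}

By a small perturbation, such a space has $k$-ladders whose vectors $x_j$ lie in any prescribed dense subspace.

\section{Reduction to the Calkin algebra}\label{sec:calkin}

We now prove Theorem \ref{thm:calkin}. The plan is to split an arbitrary functional on $\B(E)$ into two parts. The first is nuclear, and gives a stable function because $E$ is reflexive. The second is a functional on $\Cal(E)$.

Let $N=E^*\widehat\otimes E$ be the projective tensor product. Each $\nu\in N$ can be written as $\sum_n x_n^*\otimes x_n$ with $\sum_n\|x_n^*\|\|x_n\|<\infty$, and acts on $\B(E)$ by
\[
\nu(T)=\sum_n x_n^*(Tx_n).
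\]
We use three classical facts about this action. For $(i)$ and $(iii)$ see \cite[Chapters 2 and 4]{Ryan}, and for $(ii)$ see \cite[Theorem 1]{FS}.

\begin{proposition}\label{prop:tensor}
Suppose $E$ is reflexive.
\begin{enumerate}[$(i)$]
\item The above action identifies $\B(E)$ isometrically with $N^*$.
\item The map $\nu\mapsto\nu|_{\K(E)}$ from $N$ to $\K(E)^*$ is surjective.
\item If $E$ has the approximation property, then this map is also injective.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{lem:nuclear}
If $E$ is reflexive and $\nu\in N$, then $f_\nu$ is stable on $\Ball(\B(E))\times\Ball(\B(E))$.
\end{lemma}
\begin{proof}
Write $\nu=\sum_n x_n^*\otimes x_n$ as above. After rescaling each term, we may assume $\|x_n^*\|=\|x_n\|$. Then $(x_n)\in\ell_2(E)$ and $(x_n^*)\in\ell_2(E^*)=\ell_2(E)^*$. Define $u(S)=(S^*x_n^*)_n$ and $v(T)=(Tx_n)_n$. These maps are bounded on $\Ball(\B(E))$, and
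\[
\nu(ST)=\sum_n (S^*x_n^*)(Tx_n)=\langle u(S),v(T)\rangle.
\]
Since $\ell_2(E)$ is reflexive, Lemma \ref{lem:stable}$(b)$ applies.
\end{proof}

\begin{proof}[\textnormal{\textbf{Proof of Theorem \ref{thm:calkin}}}]
Let $q\colon\B(E)\to\Cal(E)$ be the quotient map.

Part $(a)$. If $\B(E)$ is Arens regular, then $E$ is reflexive by Theorem \ref{thm:young} and $\Cal(E)$ is Arens regular by Lemma \ref{lem:perm}.

Conversely, assume these two conditions and fix $\mu\in\B(E)^*$. By Proposition \ref{prop:tensor}$(ii)$, some $\nu\in N$ agrees with $\mu$ on $\K(E)$. So $\mu-\nu=\lambda\circ q$ for some $\lambda\in\Cal(E)^*$, and
\[
f_\mu(S,T)=f_\nu(S,T)+f_\lambda(q(S),q(T)).
\]
The first summand is stable by Lemma \ref{lem:nuclear}, and the second is stable because $\Cal(E)$ is Arens regular. Hence $f_\mu$ is stable, and $\B(E)$ is Arens regular by Theorem \ref{thm:pym}.

Part $(b)$. Consider the operator
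\[
N\oplus\Cal(E)^*\to\B(E)^*,\qquad(\nu,\lambda)\mapsto\nu+\lambda\circ q.
\]
We have just seen that it is surjective. If $\nu+\lambda\circ q=0$, then $\nu$ vanishes on $\K(E)$. By Proposition \ref{prop:tensor}$(iii)$ this gives $\nu=0$, and hence $\lambda=0$. So the operator is an isomorphism of Banach spaces, and the same is true of its adjoint
\[
\B(E)^{**}\to\B(E)\oplus\Cal(E)^{**},\qquad M\mapsto(\rho(M),q^{**}(M)).
\]
Here $\rho(M)\in\B(E)=N^*$ is determined by $\nu(\rho(M))=M(\nu)$ for $\nu\in N$. Since $q^{**}$ is a homomorphism, it remains to show that $\rho$ is one.

Fix bounded nets $(S_\alpha)$ and $(T_\beta)$ in $\B(E)$ converging weak$^*$ to $M$ and $M'$, and fix $\nu=\sum_n x_n^*\otimes x_n\in N$. For any $R\in\B(E)$, the functionals $T\mapsto\nu(RT)$ and $S\mapsto\nu(SR)$ are given by the tensors $\sum_n R^*x_n^*\otimes x_n$ and $\sum_n x_n^*\otimes Rx_n$, which belong to $N$. Therefore
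\[
(M\ap M')(\nu)=\lim_\alpha\lim_\beta\nu(S_\alpha T_\beta)=\lim_\alpha\nu(S_\alpha\rho(M'))=\nu(\rho(M)\rho(M')).
\]
As $\nu$ was arbitrary, $\rho(M\ap M')=\rho(M)\rho(M')$.
\end{proof}

\section{The counterexample}\label{sec:example}

In this section we prove Theorem \ref{thm:main}. We first isolate the identity that will hold in the Calkin algebra of our space.

\begin{definition}
A Banach algebra $A$ is \emph{degenerate} if there are $\chi\in A^*$ and $e\in A$ such that, for all $a,b\in A$,
\begin{equation}\label{eq:deg}
ab=\chi(a)b+\chi(b)a-\chi(a)\chi(b)e.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:deg}
If $A$ is degenerate, then $A^{(2n)}$ is Arens regular for every $n\geq0$.
\end{lemma}
\begin{proof}
Let $(a_\alpha)$ and $(b_\beta)$ be bounded nets converging weak$^*$ to $M,M'\in A^{**}$. By (\ref{eq:deg}), both iterated weak$^*$ limits of $a_\alpha b_\beta$ are equal to
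\[
M(\chi)M'+M'(\chi)M-M(\chi)M'(\chi)e.
\]
This shows that $A$ is Arens regular, and also that $A^{**}$ is degenerate. The lemma follows by induction.
\end{proof}

\begin{proposition}\label{prop:few}
Let $E$ be a reflexive space with the approximation property. Suppose there is some $\chi\in\B(E)^*$, vanishing on $\K(E)$, such that
\begin{equation}\label{eq:few}
(S-\chi(S)I)(T-\chi(T)I)\in\K(E)\quad\text{for all }S,T\in\B(E).
\end{equation}
Then $\B(E)^{(2n)}$ is Arens regular for every $n\geq0$.
\end{proposition}
\begin{proof}
The functional $\chi$ descends to $\Cal(E)$. Expanding (\ref{eq:few}) shows that $\Cal(E)$ satisfies (\ref{eq:deg}), with $e$ the class of the identity operator. By Lemma \ref{lem:deg}, $\Cal(E)^{(2n)}$ is Arens regular for all $n\geq0$. In particular, $\B(E)$ is Arens regular by Theorem \ref{thm:calkin}$(a)$.

Next, Theorem \ref{thm:calkin}$(b)$ and induction on $n\geq 1$ give an isomorphism of Banach algebras
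\[
\B(E)^{(2n)}\cong\B(E)\oplus\Cal(E)^{(2)}\oplus\Cal(E)^{(4)}\oplus\ldots\oplus\Cal(E)^{(2n)}.
\]
Every summand on the right is Arens regular, so we are done by Lemma \ref{lem:perm}.
\end{proof}

\begin{proof}[\textnormal{\textbf{Proof of Theorem \ref{thm:main}}}]
We begin with real scalars. Let $X$ be the space in Theorem \ref{thm:AM}. It is reflexive and has a basis, and hence has the approximation property. By Theorem \ref{thm:AM}$(iii)$, $X$ contains the spaces $\ell_\infty^n$ uniformly. So some ultrapower of $X$ contains an isomorphic copy of $c_0$, and $X$ is not super-reflexive. This proves $(a)$.

The strictly singular operators form a proper closed ideal of $\B(X)$ containing $\K(X)$. By Theorem \ref{thm:AM}$(i)$, this ideal has codimension one. So it is the kernel of some $\chi\in\B(X)^*$ with $\chi(I)=1$. For every $S\in\B(X)$ the operator $S-\chi(S)I$ is strictly singular, and hence (\ref{eq:few}) holds by Theorem \ref{thm:AM}$(ii)$. Now $(b)$ follows from Proposition \ref{prop:few}.

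For complex scalars, let $E=X\oplus iX$ be the complexification of $X$. It is reflexive, has a basis, and contains the complex spaces $\ell_\infty^n$ uniformly. Every complex-linear operator on $E$ has a unique expression $S_1+iS_2$ with $S_1,S_2\in\B(X)$, and is compact exactly when $S_1$ and $S_2$ are. Extend $\chi$ by $\chi(S_1+iS_2)=\chi(S_1)+i\chi(S_2)$. The extension is bounded and complex-linear, and it vanishes on $\K(E)$. The expression in (\ref{eq:few}) is complex-bilinear in $S$ and $T$, so it remains compact. Thus Proposition \ref{prop:few} applies again.
\end{proof}

\section{Spaces with many operators}\label{sec:sums}

By Theorem \ref{thm:james}, a space that is not super-reflexive has ladders of every finite length. To turn these into an unstable function on $\B(E)$, one needs operators that act on infinitely many ladders at once. Unconditional sums provide such operators. The idea is the one behind the known reflexive spaces with irregular operator algebras (compare \cite{Young,Daws04}).

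\begin{proposition}\label{prop:sums}
Let $E=(\bigoplus E_n)_Z$, and suppose $E_n$ has an $n$-ladder for every $n\geq1$. Then $\B(E)$ is not Arens regular.
\end{proposition}
\begin{proof}
For each $n$, fix an $n$-ladder $(x_{n,j})_{j\leq n}$, $(x^*_{n,i})_{i\leq n}$ in $E_n$, and set $x_{n,j}=0$ and $x^*_{n,j}=0$ for $j>n$. Choose $u_n\in E_n$ and $u_n^*\in E_n^*$ of norm one with $u_n^*(u_n)=1$. We also regard these as elements of $E$ and $E^*$. Define
\[
S_i=\bigoplus_n\theta_{u_n,\,x^*_{n,i}}\quad\text{and}\quad T_j=\bigoplus_n\theta_{x_{n,j},\,u_n^*}.
\]
Each block has norm at most one and the basis of $Z$ is $1$-unconditional, so $S_i,T_j\in\Ball(\B(E))$.

Fix a nonprincipal ultrafilter $\U$ on $\mathbb N$, and define $\mu\in\B(E)^*$ by $\mu(R)=\lim_{\U}u_n^*(Ru_n)$. Then
\[
\mu(S_iT_j)=\lim_{\U}x^*_{n,i}(x_{n,j}).
\]
The real part of this is at least $\frac12$ for $i\leq j$ and at most $\frac14$ for $i>j$. By Lemma \ref{lem:stable}$(c)$, $f_\mu$ is not stable.
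\end{proof}

\begin{proof}[\textnormal{\textbf{Proof of Theorem \ref{thm:positive}}}]
One direction is Theorem \ref{thm:daws}. For the other, assume $E$ is not super-reflexive. By Lemma \ref{lem:perm}, it suffices to show that $E$ is isomorphic to a sum as in Proposition \ref{prop:sums}. If $E\cong\ell_p(E)$, this is immediate from Theorem \ref{thm:james}.

Suppose instead that $E$ has a block regular basis $(e_i)$. For each $m$, the closed span of $\{e_i:i>m\}$ has finite codimension in $E$, and so is not super-reflexive. Hence it has ladders of every length whose vectors are finitely supported. We can therefore inductively partition $\mathbb N$ into finite intervals $I_1<I_2<\ldots$ such that $E_n=\operatorname{span}\{e_i:i\in I_n\}$ has an $n$-ladder. Let $Z$ be the closed span of the vectors $z_n=e_{\min I_n}$. By block regularity, the norms of $\sum x_n$ and $\sum\|x_n\|z_n$ agree up to a constant factor for all finitely nonzero sequences with $x_n\in E_n$. Thus $E\cong(\bigoplus E_n)_Z$.
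\end{proof}

\begin{remark}
The space in Theorem \ref{thm:AM} is hereditarily indecomposable, and so has no unconditional basis. We do not know whether Conjecture \ref{conj} holds for all spaces with an unconditional basis.
\end{remark}

\section{Super Arens regular algebras}\label{sec:ultra}

We finish by proving Theorem \ref{thm:super}. The algebra is a sum of finite group algebras with rescaled norms. The rescaling makes the product nearly finite-dimensional, but it is too slow, compared to the growth of the groups, to be compatible with any nontrivial type. A similar slow decay appears in Beauzamy's example \cite{Beauzamy} of a uniformly convexifying operator that factors through no super-reflexive space.

\begin{proof}[\textnormal{\textbf{Proof of Theorem \ref{thm:super}}}]
For $n\geq1$, set $t_n=2^n$ and $G_n=\F_2^{t_n}\times\F_2^{t_n}$. Let $A_n$ be the convolution algebra $\ell_1(G_n)$ with the norm $\|a\|=n\sum_g|a(g)|$. Then
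\begin{equation}\label{eq:small}
\|ab\|\leq\tfrac1n\|a\|\|b\|\quad\text{for all }a,b\in A_n.
\end{equation}
Let $A=(\bigoplus A_n)_{\ell_2}$. This is a commutative Banach algebra, and it is separable and reflexive. The characters of the groups $G_n$ give multiplicative functionals that separate the points of $A$, so $A$ is semisimple.

Part $(a)$. Let $P_m$ be the projection of $A$ onto $A_1\oplus\ldots\oplus A_m$. By (\ref{eq:small}),
\begin{equation}\label{eq:approx}
\|ab-P_m(a)P_m(b)\|\leq\tfrac1m\|a\|\|b\|\quad\text{for all }a,b\in A.
\end{equation}
Let $B$ be an ultrapower of $A$. The operator induced by $P_m$ on $B$ has finite rank, and (\ref{eq:approx}) continues to hold in $B$. So for every $\mu\in B^*$, the function $f_\mu$ is the uniform limit of the functions $(a,b)\mapsto\mu(P_m(a)P_m(b))$. Each of these factors through a finite-dimensional space, and so is stable by Lemma \ref{lem:stable}$(b)$. Therefore $f_\mu$ is stable by Lemma \ref{lem:stable}$(a)$, and $B$ is Arens regular.

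Part $(b)$. Let $E$ have type $p>1$. So there is a constant $\tau$ such that, for all $y_1,\ldots,y_t\in E$,
\begin{equation}\label{eq:type}
2^{-t}\sum_{v\in\F_2^t}\Big\|\sum_{i=1}^t(-1)^{v_i}y_i\Big\|\leq\tau\, t^{1/p}\max_i\|y_i\|.
\end{equation}
Suppose there are a homomorphism $\pi\colon A\to\B(E)$ and constants $c,C>0$ with $c\|a\|\leq\|\pi(a)\|\leq C\|a\|$ for all $a\in A$. Fix $n$ and set $t=t_n$. Write $\delta_g\in A_n$ for the point mass at $g\in G_n$, and note that $\|\pi(\delta_g)\|\leq Cn$.

Let $D\subseteq A_n^*$ be the set of functionals $a\mapsto x^*(\pi(a)x)$ with $x\in\Ball(E)$ and $x^*\in\Ball(E^*)$. This set is balanced, and $\sup_{\phi\in D}|\phi(a)|\geq c\|a\|$ for all $a\in A_n$. By the Hahn--Banach theorem, the closed convex hull of $D$ contains $c\Ball(A_n^*)$. In particular, it contains the functional sending $\delta_{(u,v)}$ to $cn(-1)^{u\cdot v}$. So there is a finite convex combination
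\[
\phi(a)=\sum_k w_k\,x_k^*(\pi(a)x_k)
\]
of elements of $D$ such that
\begin{equation}\label{eq:signs}
(-1)^{u\cdot v}\re\phi(\delta_{(u,v)})\geq\tfrac12cn\quad\text{for all }(u,v)\in G_n.
\end{equation}

Let $e_1,\ldots,e_t$ be the standard basis of $\F_2^t$. Given $v\in\F_2^t$, we have $\delta_{(e_i,v)}=\delta_{(0,v)}\delta_{(e_i,0)}$. Summing (\ref{eq:signs}) over $u=e_1,\ldots,e_t$ therefore gives
\begin{align*}
\tfrac12cnt&\leq\re\sum_k w_k\,x_k^*\Big(\pi(\delta_{(0,v)})\sum_{i=1}^t(-1)^{v_i}\pi(\delta_{(e_i,0)})x_k\Big)\\
&\leq Cn\sum_k w_k\Big\|\sum_{i=1}^t(-1)^{v_i}\pi(\delta_{(e_i,0)})x_k\Big\|.
\end{align*}
Averaging over $v$ and applying (\ref{eq:type}), we obtain $\frac12cnt\leq\tau C^2n^2t^{1/p}$. In other words,
\[
2^{n(1-1/p)}\leq 2\tau C^2c^{-1}n.
\]
This is false for large $n$, which is a contradiction.
\end{proof}

\end{document}
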